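\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
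\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\title[The orbit method for finitely generated nilpotent groups]
{The orbit method and characters for finitely generated nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an orbit method and a character theory for the irreducible complex representations of finite weight of an arbitrary finitely generated nilpotent group. This answers a problem of Parshin. The role of coadjoint orbits is played by orbits of Lagrangian cosets in an algebraic torus, and Kirillov's character formula and restriction rule hold for them. The representations with stably convergent characters form complex manifolds, on which the characters separate points and tangent vectors. Every irreducible representation of finite weight extends to such a representation of a larger nilpotent group.
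\end{abstract}

\maketitle

\section{Introduction}

Kirillov's orbit method~\cite{Kir} identifies the irreducible unitary representations of a simply connected nilpotent Lie group with its coadjoint orbits. The character of a representation is the Fourier transform of its orbit, and restriction to a subgroup is described by projecting the orbit.

For discrete nilpotent groups, Howe~\cite{Howe} developed an orbit method that describes finite-dimensional representations and primitive ideals; see~\cite{EK} for a general version concerning primitive ideals. It does not describe individual infinite-dimensional irreducible representations, since many of them have the same kernel.

A natural class of such representations is singled out by a condition that goes back to Brown~\cite{Brown}. A representation $\pi$ of a group $G$ has \emph{finite weight} if $0<\dim\Hom_H(\chi,\pi|_H)<\infty$ for some subgroup $H$ and some homomorphism $\chi\colon H\to\CC^*$. In this paper, representations are complex and carry no topology. Beloshapka and Gorchinskiy~\cite{BG} proved that the irreducible representations of finite weight of a finitely generated nilpotent group $G$ are exactly the monomial ones (see also~\cite{NS}). We write $\Irr(G)$ for the set of their isomorphism classes.

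\medskip

For discrete Heisenberg groups, which have class two, Parshin~\cite{Par},~\cite{ParICM} found much more structure (see also~\cite{AP}). After the group is enlarged by automorphisms, a positivity condition makes the traces of representations converge. The representations satisfying this condition form complex manifolds, and their characters are theta functions. In his ICM lecture~\cite[\S~5.4]{ParICM}, Parshin compared this picture with the orbit method. He raised the problem of finding, for arbitrary discrete nilpotent groups, the spaces that replace the space of coadjoint orbits, together with a Kirillov character formula.

Beyond class two, Beloshapka~\cite{Bel} described the coarse moduli space for the group of integral unipotent matrices of order four. In general, an isomorphism criterion for monomial representations is available~\cite[\S~4.3]{BG}. We know of no coadjoint description or character theory for infinite-dimensional representations in arbitrary class.

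\medskip

Parshin's problem was stated informally. We answer it by the three theorems below, which hold for every finitely generated nilpotent group $G$.

The group $G$ has a normal subgroup of finite index of the form $G_0=\exp L$, where $L$ is a sufficiently divisible lattice in the rational Lie algebra $\fg$ of $G$. We call $G_0$ a \emph{lattice subgroup} (see Definition~\ref{def:lattice}). The dual of the Lie algebra is replaced by the algebraic torus
$$
T=\Hom(L,\CC^*)
$$
with its coadjoint action of $G$. A \emph{flat} is a coset $\Lambda$ of a subtorus of $T$. We call $\Lambda$ \emph{Lagrangian} if the Lie algebra of its stabilizer is the span of the vectors $X\in L$ that are constant on $\Lambda$. This imitates the affine subspace $f+\mathfrak p^\perp$ attached to a polarization $\mathfrak p$, whose stabilizer is $\exp\mathfrak p$. The integral over a flat is the mean value over a coset of the maximal compact subgroup of its subtorus.

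Every $\pi\in\Irr(G)$ is canonically a direct sum of finite-dimensional \emph{blocks}, which are permuted by $G$. The \emph{character} $\Ch_\pi(g)$ is the sum of the traces of $g$ on the blocks that it preserves (see Definition~\ref{def:char}).

\begin{thmA}
There is a canonical surjection $\pi\mapsto\OO_\pi$ with finite fibers from $\Irr(G)$ onto the set of $G$-orbits of Lagrangian flats in $T$. It has the following properties.
\begin{itemize}
\item[(i)] There is a positive rational number $c_\pi$ such that
$$
\Ch_\pi(\exp X)=c_\pi\sum_{\Lambda\in\OO_\pi}\int_\Lambda f(X)\,df,\qquad X\in L.
$$
The character converges at $\exp X$ if and only if the series on the right converges absolutely.
\item[(ii)] Let $H\subset G$ be a subgroup with a lattice subgroup $H_0\subset G_0$, let $p\colon T\to T_H$ be the projection, and let $\OO'$ be an $H$-orbit of Lagrangian flats in $T_H$. Then $\pi|_H$ has a quotient $\tau\in\Irr(H)$ with $\OO_\tau=\OO'$ if and only if $\Lambda'\subset p(\Lambda)$ for some $\Lambda'\in\OO'$ and $\Lambda\in\OO_\pi$. It has such a subrepresentation if and only if $\Lambda'=p(\Lambda)$ for some $\Lambda'\in\OO'$ and $\Lambda\in\OO_\pi$.
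\end{itemize}
\end{thmA}

The fibers and the number $c_\pi$ are given explicitly in Subsection~\ref{ss:A}. In this generality one has to allow finite fibers and to restrict the formula to a subgroup of finite index, because $T$ is a point when $G$ is finite.

Now fix $\alpha\in G$. We say that $\pi\in\Irr(G)$ is \emph{$\alpha$-summable} if $\alpha$ preserves all blocks and, for every $g\in G$, the character converges at $\alpha^kg$ for all large $k$. We say that $\pi$ is \emph{$\alpha$-stable} if this property survives small deformations of the inducing data (see Definition~\ref{def:stable}). Stability takes the place of Parshin's positivity condition.

\begin{thmB}
The set $\MM_G(\alpha)$ of $\alpha$-stable representations is naturally a Hausdorff complex manifold with countably many components. Moreover:
\begin{itemize}
\item[(i)] for every $g\in G$, the function $\pi\mapsto\Ch_\pi(\alpha^kg)$ is holomorphic near any given compact subset of $\MM_G(\alpha)$ for all large $k$;
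\item[(ii)] if $\pi$ and $\pi'$ are $\alpha$-summable and, for every $g\in G$, we have $\Ch_\pi(\alpha^kg)=\Ch_{\pi'}(\alpha^kg)$ for all large $k$, then $\pi\simeq\pi'$;
\item[(iii)] every compact subset of $\MM_G(\alpha)$ has a neighborhood that is embedded into an affine space by finitely many of the functions in~\textup{(i)}.
\end{itemize}
\end{thmB}

For the extended Heisenberg group, item~(iii) reflects the embedding of an elliptic curve by theta functions. In higher class, one obtains theta series of higher degree (see Example~\ref{ex:theta}).

\begin{thmC}
For every $\pi\in\Irr(G)$, there are a finitely generated nilpotent group $\widehat G=A\rtimes G$ with $A$ free abelian, an element $\alpha\in A$, and a representation $\widehat\pi\in\MM_{\widehat G}(\alpha)$ such that $\widehat\pi|_G\simeq\pi$.
\end{thmC}

In contrast with Parshin's extensions, $G$ need not be normal in $\widehat G$, and this cannot be avoided (see Remark~\ref{rem:normal}). Also, in arbitrary class there is no algorithm that decides whether a character converges at a given element (see Example~\ref{ex:dioph}).

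\medskip

The paper has three further sections. Section~\ref{s:prel} recalls the results that we need from~\cite{BG} and~\cite{LM}, and defines blocks and characters. Section~\ref{s:finite} treats finite-dimensional representations. Its main statement is a variant of Howe's theorem, which we prove by the convolution method of Boyarchenko and Sabitova~\cite{BS}. Section~\ref{s:main} contains the proofs of Theorems~A, B, and~C, followed by the examples.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}

Throughout, $G$ is a finitely generated nilpotent group of class at most $c$, where $c\geqslant 1$. For a subgroup $H$ with a representation $\rho$, we put $\ind_H^G(\rho)=\CC[G]\otimes_{\CC[H]}\rho$. For $x\in G$, we put $H^x=xHx^{-1}$ and $\rho^x(xhx^{-1})=\rho(h)$. A coset and its representative are denoted by the same letter when the choice does not matter.

\subsection{Isolated subgroups}

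We use the following standard facts on the Malcev correspondence (see, e.g.,~\cite[Chapters~1 and~6]{Segal}). The group $G$ has a torsion-free normal subgroup of finite index. The quotient of $G$ by its finite torsion subgroup embeds into $\exp\fg$, where $\fg$ is a nilpotent Lie algebra over $\QQ$. This gives a map $\log\colon G\to\fg$. The set $\log G$ is contained in a lattice of $\fg$, and $\log G_1$ contains a lattice for every subgroup $G_1$ of finite index. For a subgroup $H$, the span $\Lie(H)$ of $\log H$ is the Lie algebra of $H$. Two subgroups $H\subset H'$ have the same Lie algebra if and only if the index is finite.

A subgroup $D\subset G$ is \emph{isolated} if $g^n\in D$ with $n\geqslant1$ implies $g\in D$. By the facts above, the isolated subgroups are the sets $\log^{-1}(\fd)$, where $\fd=\Lie(D)$ runs over the subalgebras of $\fg$. In particular, there are countably many of them, and $D\subset D^x$ implies $D=D^x$. If $D$ is isolated, then $N_G(D)/D$ is torsion-free.

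The homomorphisms $D\to\CC$ are the maps $\xi\circ\log$, where $\xi\colon\fd\to\CC$ is $\QQ$-linear and vanishes on $[\fd,\fd]$. We use the same letter for both maps. The exponentials of these homomorphisms form an algebraic torus $\Psi(D)$, the identity component of $\Hom(D,\CC^*)$.

Let $R(D)$ be the set of isomorphism classes of finite-dimensional irreducible representations of $D$.

\begin{theorem}[{Lubotzky and Magid~\cite[Theorem~6.6]{LM}}]\label{thm:LM}
Every finite-dimensional irreducible representation of a finitely generated nilpotent group is the tensor product of a one-dimensional representation and a representation with finite image.
\end{theorem}

For $\sigma\in R(D)$, the one-dimensional factor can be taken in $\Psi(D)$, since a factor of finite order can be moved to the second representation. Thus $R(D)$ is a countable union of $\Psi(D)$-orbits. The stabilizers are finite, as one sees by taking determinants. We regard $R(D)$ as a complex manifold whose components are these orbits.

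For $\sigma\in R(D)$, put
$$
\ell_\sigma=\frac{\log|\det\sigma|}{\dim\sigma}\in\Hom(D,\RR).
$$
By Theorem~\ref{thm:LM}, the representation $e^{-\ell_\sigma}\otimes\sigma$ is unitary. Hence the restriction of $\sigma$ to any subgroup is semisimple, and all eigenvalues of $\sigma(d)$ have absolute value $e^{\ell_\sigma(d)}$. Also, a positive power of $\sigma(d)$ is scalar.

\subsection{Regular pairs and characters}

\begin{theorem}[{Beloshapka and Gorchinskiy~\cite[\S\S~3.2, 4.1]{BG}}]\label{thm:BG}
\hspace{0cm}
\begin{itemize}
\item[(i)] An irreducible representation of $G$ has finite weight if and only if it is induced from a finite-dimensional irreducible representation of a subgroup.
\item[(ii)] For a finite-dimensional irreducible representation $\rho$ of a subgroup $H$, the representation $\ind_H^G(\rho)$ is irreducible if and only if all its endomorphisms are scalar.
\end{itemize}
\end{theorem}

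Let $D$ be isolated, $\sigma\in R(D)$, and $\pi=\ind_D^G(\sigma)$. The space of $\pi$ is the direct sum of the \emph{blocks} $V_x=x\otimes\sigma$, where $x\in G/D$. The group $D^x$ acts on $V_x$ by $\sigma^x$.

\begin{lemma}\label{lem:blocks}
For a subgroup $K\subset G$ and a finite-dimensional representation $\kappa$ of $K$, we have
$$
\Hom_K(\kappa,\pi|_K)=\bigoplus_{x\in G/D,\ K\subset D^x}\Hom_K(\kappa,\sigma^x|_K).
$$
\end{lemma}

\begin{proof}
The image of a morphism has non-zero projections to finitely many blocks, and $K$ permutes these blocks. So every element of $K$ has a positive power that fixes each of them. Their stabilizers $D^x$ are isolated, and therefore contain $K$.
\end{proof}

\begin{definition}
A pair $(D,\sigma)$ with $D$ isolated and $\sigma\in R(D)$ is \emph{regular} if $\sigma^n\not\simeq\sigma$ for all $n\in N_G(D)\smallsetminus D$.
\end{definition}

The next statement restates the classification in~\cite[\S~4]{BG} in terms of isolated subgroups.

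\begin{proposition}\label{prop:pairs}
Induction gives a bijection from the set of conjugacy classes of regular pairs onto $\Irr(G)$.
\end{proposition}

\begin{proof}
By Frobenius reciprocity and Lemma~\ref{lem:blocks}, a pair $(D,\sigma)$ is regular if and only if $\End_G\big(\ind_D^G(\sigma)\big)=\CC$. By Theorem~\ref{thm:BG}, this holds if and only if $\ind_D^G(\sigma)\in\Irr(G)$.

Suppose that regular pairs $(D,\sigma)$ and $(D',\sigma')$ induce isomorphic representations. Lemma~\ref{lem:blocks} gives $x$ with $D'\subset D^x$ and $\Hom_{D'}(\sigma',\sigma^x)\ne0$. By symmetry, $\Lie(D)$ and $\Lie(D')$ have the same dimension. Hence $D'=D^x$ and $\sigma'\simeq\sigma^x$.

Finally, let $\pi\in\Irr(G)$, and write $\pi=\ind_H^G(\rho)$ with $\rho$ finite-dimensional. The subgroup $H$ has finite index in $D=\log^{-1}(\Lie(H))$. The representation $\sigma=\ind_H^D(\rho)$ is finite-dimensional, and it is irreducible because it induces $\pi$.
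\end{proof}

For a regular pair, $V_x$ is the image of the morphism $\sigma^x\to\pi|_{D^x}$, which is unique up to a scalar. Thus the decomposition into blocks depends only on $\pi$. Let $\Fix(g)$ be the set of fixed points of $g$ on $G/D$.

\begin{definition}\label{def:char}
Let $\pi\in\Irr(G)$ correspond to $(D,\sigma)$. The character of $\pi$ \emph{converges} at $g\in G$ if $\sum_{x\in\Fix(g)}\exp\ell_\sigma(x^{-1}gx)<\infty$. In this case we put
$$
\Ch_\pi(g)=\sum_{x\in\Fix(g)}\Tr\big(\pi(g)|V_x\big)=\sum_{x\in\Fix(g)}\Tr\sigma(x^{-1}gx).
$$
\end{definition}

In other words, convergence means that the eigenvalues of $g$ on the blocks that it preserves are absolutely summable.

\section{Finite coadjoint orbits}\label{s:finite}

\subsection{Lattice subgroups}

We need the following elementary form of the first Kashiwara--Vergne equation~\cite{KV}.

\begin{lemma}\label{lem:KV}
There are Lie polynomials $a(X,Y)$ and $b(X,Y)$ over $\QQ$ such that the identity
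$$
\log(e^Xe^Y)=e^{\ad a}X+e^{\ad b}Y
$$
holds in all nilpotent Lie algebras over $\QQ$ of class at most $c$.
\end{lemma}

\begin{proof}
For $a=b=0$, the identity holds in degree one. Suppose that it holds in degrees less than $k$. The error in degree $k$ has the form $[a',X]+[b',Y]$ with $a'$ and $b'$ of degree $k-1$. Replacing $(a,b)$ by $(a+a',b+b')$ removes it and does not affect lower degrees.
\end{proof}

Consider the five Lie polynomials $\log(e^Xe^Y)$, $a$, $b$, $e^{\ad a}X$, $e^{\ad b}Y$, truncated above degree $c$. Fix a positive integer $m$ such that each of them, multiplied by $m$, is an integral combination of Lie monomials.

\begin{definition}\label{def:lattice}
Let $G_1\subset G$ be a torsion-free normal subgroup of finite index. Let $L'\subset\log G_1$ be a $G$-invariant lattice in $\fg$ with $[L',L']\subset L'$. For $X\in L'$, write $\exp X$ for the element of $G_1$ with logarithm $X$. Put $L=mL'$. A subset of the form $G_0=\exp L$ is called a \emph{lattice subgroup} of $G$.
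\end{definition}

Such data exist: take for $L'$ a sufficiently divisible multiple of the $\ZZ$-span of $\log G$. If $X,Y\in L$, then the part of degree $k$ of each of the five polynomials lies in $m^{k-1}L'$. It follows that $G_0$ is a normal subgroup of finite index, and that $a(X,Y)$ and $b(X,Y)$ lie in $L'$.

We fix $G_0$ and put $T=\Hom(L,\CC^*)$, with the action $(gf)(X)=f(\Ad(g)^{-1}X)$. The same construction shows that every subgroup of $G$ has a lattice subgroup contained in $G_0$. For an isolated subgroup $D$, we always take
$$
D_0=D\cap G_0=\exp(L\cap\fd).
$$

\begin{lemma}\label{lem:Phi}
Let $n\geqslant1$. The class of $\log(e^Xe^Y)$ in $L/nL$ depends only on the classes of $X,Y\in L$. The map
$$
\Phi(X,Y)=(e^{\ad a}X,\,e^{\ad b}Y)
$$
induces a permutation of $O_1\times O_2$ for any two $G$-orbits $O_1,O_2\subset L/nL$.
\end{lemma}

\begin{proof}
Division by $m$ identifies $L/nL$ with the nilpotent Lie ring $L'/nL'$. In these terms, $\log(e^Xe^Y)-X-Y$ and both components of $\Phi(X,Y)-(X,Y)$ are integral combinations of Lie monomials of degree at least two. So both maps are defined modulo $n$.

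Suppose that two pairs have the same image under $\Phi$. If they are congruent modulo some term of the lower central series of $L'/nL'$, then they are congruent modulo the next term. Hence they are equal, and $\Phi$ is injective. It preserves the finite set $O_1\times O_2$, because $\exp a(X,Y)$ and $\exp b(X,Y)$ belong to $G$.
\end{proof}

\subsection{Finite-dimensional representations}

\begin{proposition}[cf.~\cite{Howe},~\cite{BS}]\label{prop:finite}
For every $\sigma\in R(G)$, there is a unique finite $G$-orbit $\Omega_\sigma\subset T$ such that
\begin{equation}\label{eq:finite}
\Tr\sigma(\exp X)=\frac{\dim\sigma}{|\Omega_\sigma|}\sum_{f\in\Omega_\sigma}f(X),\qquad X\in L.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $|f(X)|=\exp\ell_\sigma(\exp X)$ for all $f\in\Omega_\sigma$ and $X\in L$;
\item[(ii)] $\Omega_\sigma=\Omega_{\sigma'}$ if and only if $\sigma|_{G_0}$ and $\sigma'|_{G_0}$ have a common irreducible constituent;
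\item[(iii)] every finite orbit in $T$ equals $\Omega_\sigma$ for a finite non-empty set of $\sigma\in R(G)$.
\end{itemize}
\end{proposition}

\begin{proof}
Uniqueness follows from the linear independence of the elements of $T$ as functions on $L$. For $\nu\in\Psi(G)$, the function $\nu\circ\exp$ is a $G$-invariant element of $T$. By Theorem~\ref{thm:LM}, it is therefore enough to prove~\eqref{eq:finite} and~(i) when $\sigma(G)$ is finite.

Let $n$ be the exponent of $\sigma(G)$. Then $\sigma$ is trivial on $\exp(nL)$. By Lemma~\ref{lem:Phi}, the operator $\sigma(\exp X)$ depends only on the class of $X$ in $L/nL$. Put $u(X)=\Tr\sigma(\exp X)/\dim\sigma$. For an orbit $O\subset L/nL$, the operator $\sum_{X\in O}\sigma(\exp X)$ commutes with $\sigma(G)$, so it is the scalar $\sum_{X\in O}u(X)$. Multiplying two such operators and using Lemmas~\ref{lem:KV} and~\ref{lem:Phi}, we get
$$
\sum_{X\in O_1}u(X)\sum_{Y\in O_2}u(Y)=\sum_{O_1\times O_2}u\big(\log(e^Xe^Y)\big)=\sum_{O_1\times O_2}u(X+Y).
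$$
Thus the linear extension of $u$ is a unital homomorphism on the algebra $\CC[L/nL]^G$. The Fourier transform identifies this algebra with the algebra of functions on the finite set of $G$-orbits in $\Hom(L/nL,\CC^*)$. So the homomorphism is evaluation at an orbit $\Omega$. The functionals $u$ and $|\Omega|^{-1}\sum_{f\in\Omega}f$ are $G$-invariant and agree on invariant elements, hence they coincide. This proves~\eqref{eq:finite}. Both sides of~(i) equal one in this case.

By Clifford's theorem, $\sigma|_{G_0}$ is a multiple of the sum of one $G$-orbit of irreducible representations. This gives~(ii). It also gives finiteness in~(iii), since every $\sigma'$ with $\Omega_{\sigma'}=\Omega_\sigma$ is a quotient of $\ind_{G_0}^G(\sigma|_{G_0})$.

Finally, let $f\in T$ have a finite orbit. It is trivial on the vectors $\Ad(g)X-X$, where $X\in L$ and $g$ fixes $f$. These vectors span $[\fg,\fg]$, because the stabilizer of $f$ has Lie algebra $\fg$. So $f$ has finite order on the direct summand $L\cap[\fg,\fg]$ of $L$. After twisting by an element of $\Psi(G)$, we may assume that $f$ has finite order $n$. Consider the character of the regular representation of the finite group $G/\exp(nL)$. Its pull-back to $L$ is a positive multiple of the sum of all elements of $\Hom(L/nL,\CC^*)$. By~\eqref{eq:finite}, we have $f\in\Omega_\sigma$ for some constituent $\sigma$ of this representation.
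\end{proof}

\begin{corollary}\label{cor:res}
Let $K\subset G$ be a subgroup with a lattice subgroup $K_0\subset G_0$, and let $\sigma\in R(G)$. The restrictions to $\log K_0$ of the elements of $\Omega_\sigma$ form the union of the orbits $\Omega_\kappa$, where $\kappa$ runs over the constituents of $\sigma|_K$.
\end{corollary}

\begin{proof}
Compute $\Tr\sigma$ on $K_0$ by the formula~\eqref{eq:finite} for $G$ and for $K$. All coefficients are positive, so the claim follows from linear independence.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Lagrangian flats}

For a subspace $\fd\subset\fg$ and a homomorphism $f_0\colon L\cap\fd\to\CC^*$, put
$$
\Lambda(\fd,f_0)=\{f\in T:\ f|_{L\cap\fd}=f_0\}.
$$
Every flat has this form for a unique pair $(\fd,f_0)$. For $X\in L$, orthogonality of characters on a compact torus gives
\begin{equation}\label{eq:int}
\int_{\Lambda(\fd,f_0)}f(X)\,df=
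\begin{cases}
f_0(X)&\text{if }X\in\fd,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, the integral does not depend on the compact coset that is used to compute it.

Let $G_\Lambda$ denote the stabilizer of a flat $\Lambda$ as a subset of $T$. By definition, $\Lambda=\Lambda(\fd,f_0)$ is Lagrangian if and only if $\Lie(G_\Lambda)=\fd$.

\begin{proposition}\label{prop:lagr}
Let $D$ be isolated, $\sigma\in R(D)$, and $f_0\in\Omega_\sigma$. The flat $\Lambda=\Lambda(\fd,f_0)$ is Lagrangian if and only if $(D,\sigma)$ is regular, and in this case $G_\Lambda\subset D$. Every Lagrangian flat arises in this way.
\end{proposition}

\begin{proof}
The group $G_\Lambda$ is contained in $N_G(D)$ and contains a subgroup of finite index in $D$. So $\Lambda$ is Lagrangian if and only if $G_\Lambda\subset D$.

Suppose that $G_\Lambda\subset D$, and let $n\in N_G(D)$ satisfy $\sigma^n\simeq\sigma$. Then $n\Omega_\sigma=\Omega_\sigma$, whence $n\in DG_\Lambda=D$.

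Conversely, suppose that the pair is regular, and let $n\in G_\Lambda$. Then $n$ preserves $\Omega_\sigma=Df_0$. So it permutes the set of all $\sigma'\in R(D)$ with $\Omega_{\sigma'}=\Omega_\sigma$. This set is finite by Proposition~\ref{prop:finite}(iii). A positive power of $n$ therefore fixes $\sigma$ and lies in $D$. Since $D$ is isolated, we get $n\in D$.

Now let $\Lambda=\Lambda(\fd,f_0)$ be any Lagrangian flat. Then $\fd$ is a subalgebra, and $G_\Lambda$ has finite index in $D=\log^{-1}(\fd)$. Thus the orbit $Df_0$ is finite, and Proposition~\ref{prop:finite}(iii) provides $\sigma$.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:A}

We divide the argument into four steps.

\medskip

{\it Step 1.}
Let $\pi$ correspond to a regular pair $(D,\sigma)$. Define $\OO_\pi$ as the $G$-orbit of $\Lambda(\fd,f_0)$, where $f_0\in\Omega_\sigma$. By Propositions~\ref{prop:pairs} and~\ref{prop:lagr}, this is a well-defined surjection onto the set of orbits of Lagrangian flats.

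The fiber through $\pi$ consists of the representations $\ind_D^G(\sigma')$ with $\Omega_{\sigma'}=\Omega_\sigma$. They are pairwise non-isomorphic, because the stabilizer of $\Omega_\sigma$ in $N_G(D)$ is $D$. By Proposition~\ref{prop:finite}(ii), the fiber is in bijection with the finite set of irreducible constituents of $\sigma\otimes\CC[D/D_0]$.

\medskip

{\it Step 2.}
Since $G_\Lambda\subset D$, the flats
$$
x\Lambda(\fd,f_0),\qquad f_0\in\Omega_\sigma,
$$
where $x$ runs over representatives of $G/D$, list $\OO_\pi$ without repetitions. Let $X\in L$ and $g=\exp X$. We have $x\in\Fix(g)$ if and only if $\Ad(x)^{-1}X\in\fd$. Put $c_\pi=\dim\sigma/|\Omega_\sigma|$. By~\eqref{eq:finite} and~\eqref{eq:int}, the number
$$
c_\pi\sum_{f_0\in\Omega_\sigma}\int_{x\Lambda(\fd,f_0)}f(X)\,df
$$
equals $\Tr\sigma(x^{-1}gx)$ for $x\in\Fix(g)$. In this case, each of the integrals has absolute value $\exp\ell_\sigma(x^{-1}gx)$ by Proposition~\ref{prop:finite}(i). For all other $x$, the integrals vanish. Summing over $x$ proves item~(i).

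\medskip

{\it Step 3.}
We turn to item~(ii). Put $K=H\cap D$ and $\fk=\Lie(H)\cap\fd$. Then $K$ is isolated in $H$, has Lie algebra $\fk$, and has the lattice subgroup $K_0=K\cap H_0\subset D_0$. Since $\CC^*$ is divisible, we have
$$
p\big(\Lambda(\fd,f_0)\big)=\Lambda(\fk,f),\qquad f=f_0|_{\log K_0}.
$$

Let $\tau\in\Irr(H)$ correspond to a regular pair $(E,\rho)$ in $H$, and put $\fe=\Lie(E)$. The restriction $\pi|_H$ is the direct sum, over the $H$-orbits in $G/D$, of the representations induced from $\sigma^x|_{H\cap D^x}$. Apply Frobenius reciprocity, and Lemma~\ref{lem:blocks} for $\tau$. We see that $\tau$ is a quotient of $\pi|_H$ if and only if the following holds, after conjugating $(D,\sigma)$ in $G$ and $(E,\rho)$ in $H$:
\begin{equation}\label{eq:quot}
K\subset E,\qquad \Hom_K(\sigma|_K,\rho|_K)\ne0.
\end{equation}

Suppose that~\eqref{eq:quot} holds. Take a common constituent $\kappa$ and an element $f\in\Omega_\kappa$. By Corollary~\ref{cor:res}, it extends to $f_0\in\Omega_\sigma$ and to $f_1\in\Omega_\rho$. Then $\Lambda(\fe,f_1)\subset\Lambda(\fk,f)=p\big(\Lambda(\fd,f_0)\big)$.

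Conversely, suppose that a Lagrangian flat $\Lambda(\fe,f_1)$ lies in $\Lambda(\fk,f)=p\big(\Lambda(\fd,f_0)\big)$. Then the isolated subgroup $E\subset H$ with Lie algebra $\fe$ contains $K$, and $f_1$ extends $f$. Choose a constituent $\kappa$ of $\sigma|_K$ with $f\in\Omega_\kappa$, and choose $\rho_1\in R(E)$ with $f_1\in\Omega_{\rho_1}$. By Corollary~\ref{cor:res} and Proposition~\ref{prop:finite}(ii), the restrictions of $\kappa$ and $\rho_1$ to $K_0$ have a common constituent. So $\kappa$ occurs in $\rho_1|_K\otimes\CC[K/K_0]$. Since $K\cap E_0=K_0$, it occurs in $\rho|_K$ for some constituent $\rho$ of $\rho_1\otimes\CC[E/E_0]$. We have $\Omega_\rho=\Omega_{\rho_1}$, so $(E,\rho)$ is regular by Proposition~\ref{prop:lagr}. It satisfies~\eqref{eq:quot} and has the required orbit.

\medskip

{\it Step 4.}
Suppose that $\tau$ is a subrepresentation of $\pi|_H$. By Lemma~\ref{lem:blocks}, after conjugating $(D,\sigma)$ we have $E\subset K$, and $\rho$ occurs in $\sigma|_E$. The representation $\ind_E^K(\rho)$ is irreducible, because it induces $\tau$. It has a non-zero morphism to $\sigma|_K$, so it is finite-dimensional. As $E$ is isolated in $H$, this forces $E=K$. By Corollary~\ref{cor:res}, any $f_1\in\Omega_\rho$ extends to some $f_0\in\Omega_\sigma$, and then $\Lambda(\fe,f_1)=p\big(\Lambda(\fd,f_0)\big)$.

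Conversely, suppose that $\Lambda(\fk,f)=p\big(\Lambda(\fd,f_0)\big)$ is Lagrangian for $H$. Choose a constituent $\kappa$ of $\sigma|_K$ with $f\in\Omega_\kappa$. By Proposition~\ref{prop:lagr}, the subrepresentation $\ind_K^H(\kappa)$ of $\pi|_H$ is irreducible, and it has the required orbit. This completes the proof of Theorem~A.

\subsection{Moduli spaces}

Fix $\alpha\in G$. Let $D$ be an isolated subgroup such that $\alpha$ acts trivially on $G/D$, and put $N=N_G(D)$. Note that $\Fix(\alpha^kg)=\Fix(g)$ for all $k$ and $g$.

\begin{definition}\label{def:stable}
Let $C(D,\alpha)$ be the set of all $\ell\in\Hom(D,\RR)$ such that, for every $g\in G$, the series
\begin{equation}\label{eq:series}
\sum_{x\in\Fix(g)}\exp\ell(x^{-1}\alpha^kgx)
\end{equation}
converges for all large $k$. Let $C^\circ(D,\alpha)$ be its interior. For $\sigma\in R(D)$, the representation $\ind_D^G(\sigma)$ is \emph{$\alpha$-summable} if $\ell_\sigma\in C(D,\alpha)$, and \emph{$\alpha$-stable} if $\ell_\sigma\in C^\circ(D,\alpha)$.
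\end{definition}

The group $N/D$ acts on $\Hom(D,\RR)$ by $(n\ell)(d)=\ell(n^{-1}dn)$. The substitution $x\mapsto xn$ shows that it preserves $C(D,\alpha)$.

\begin{lemma}\label{lem:proper}
\hspace{0cm}
\begin{itemize}
\item[(i)] Let $B\subset C^\circ(D,\alpha)$ be compact and $g\in G$. For all large $k$, the suprema over $\ell\in B$ of the terms of~\eqref{eq:series} have a finite sum.
\item[(ii)] The group $N/D$ acts freely on $C(D,\alpha)$ and properly discontinuously on $C^\circ(D,\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $B$ by finitely many simplices with vertices in $C(D,\alpha)$. Each term of~\eqref{eq:series} is a positive convex function of $\ell$. So on $B$ it is bounded by the sum of its values at the vertices. This proves~(i).

Take $g=1$ in~\eqref{eq:series}. For $\ell\in C(D,\alpha)$, we see that $(n\ell)(\alpha)$ tends to $-\infty$ as $n$ leaves the finite subsets of $N/D$. Hence the stabilizer of $\ell$ is finite. It is trivial, because $N/D$ is torsion-free. By~(i), the convergence to $-\infty$ is uniform on a compact set $B\subset C^\circ(D,\alpha)$. Therefore $nB$ meets $B$ for only finitely many $n\in N/D$.
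\end{proof}

By Lemma~\ref{lem:proper}(ii), the pair $(D,\sigma)$ is regular whenever $\ell_\sigma\in C(D,\alpha)$. So $\alpha$-summable representations are automatically irreducible. The set
$$
U(D,\alpha)=\{\sigma\in R(D):\ \ell_\sigma\in C^\circ(D,\alpha)\}
$$
is open in $R(D)$. The map $\sigma\mapsto\ell_\sigma$ is continuous and equivariant, so the holomorphic action of $N/D$ on $U(D,\alpha)$ is free and properly discontinuous. Proposition~\ref{prop:pairs} gives a bijection
\begin{equation}\label{eq:moduli}
\MM_G(\alpha)\simeq\coprod_D\,U(D,\alpha)\big/\big(N_G(D)/D\big),
\end{equation}
where $D$ runs over representatives of the conjugacy classes of isolated subgroups such that $\alpha$ acts trivially on $G/D$. This makes $\MM_G(\alpha)$ a Hausdorff complex manifold with countably many components. Its tangent space at $\ind_D^G(\sigma)$ is $\Hom(D,\CC)$.

\begin{lemma}\label{lem:dirichlet}
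Let $S\subset\CC^*$ have finitely many points outside each neighborhood of zero. Let $a_\lambda,b_\lambda\in\CC$ satisfy $\sum_{\lambda\in S}(|a_\lambda|+|b_\lambda|)|\lambda|^{k_0}<\infty$ for some $k_0\geqslant0$. If $\sum_{\lambda\in S}(a_\lambda+kb_\lambda)\lambda^k=0$ for all large $k$, then all $a_\lambda$ and $b_\lambda$ vanish.
\end{lemma}

\begin{proof}
Increase $k_0$ so that the sums vanish for $k\geqslant k_0$. The series
$$
r_\lambda(z)=\sum_{k\geqslant k_0}(a_\lambda+kb_\lambda)(\lambda z)^k
$$
defines a rational function. Its only possible pole in $\CC$ is $\lambda^{-1}$, and this is a pole unless $a_\lambda=b_\lambda=0$. For $|\lambda z|\leqslant1/2$, the value $|r_\lambda(z)|$ is at most a fixed constant times $(|a_\lambda|+|b_\lambda|)|\lambda z|^{k_0}$. So $\sum_\lambda r_\lambda$ is a meromorphic function on $\CC$. It vanishes near zero, and therefore has no poles.
\end{proof}

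\subsection{Proof of Theorem B}

The manifold is given by~\eqref{eq:moduli}. It remains to prove items (i)--(iii). Let $\pi=\ind_D^G(\sigma)$ and $\ell=\ell_\sigma$.

\medskip

{\it Step 1.}
Near a stable point $\pi$, the manifold is parametrized by $\xi\in\Hom(D,\CC)$ through the twists $e^\xi\otimes\sigma$. The character at $\alpha^kg$ is then
\begin{equation}\label{eq:holo}
\sum_{x\in\Fix(g)}e^{\xi(x^{-1}\alpha^kgx)}\Tr\sigma(x^{-1}\alpha^kgx).
\end{equation}
By Lemma~\ref{lem:proper}(i), this series converges normally in a fixed neighborhood of zero for all large $k$. Item~(i) follows by compactness.

\medskip

{\it Step 2.}
Let $\pi$ be $\alpha$-summable. The operator $\pi(\alpha)$ is diagonalizable on each block, and its eigenvalues on $V_x$ tend to zero as $x$ leaves the finite subsets of $G/D$. So its eigenspaces $V(\lambda)$ are finite-dimensional. Let $P_\lambda$ be the projections onto them; they preserve the blocks. Put
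$$
c_\lambda(g)=\Tr\big(P_\lambda\pi(g)|V(\lambda)\big)=\sum_{x\in\Fix(g)}\Tr\big(P_\lambda\pi(g)|V_x\big).
$$
Since $e^{-\ell}\otimes\sigma$ is unitary, we have
\begin{equation}\label{eq:bound}
\big|\Tr\big(P_\lambda\pi(g)|V_x\big)\big|\leqslant\dim\big(V(\lambda)\cap V_x\big)\exp\ell(x^{-1}gx),\qquad x\in\Fix(g).
\end{equation}
Hence $\Ch_\pi(\alpha^kg)=\sum_\lambda c_\lambda(g)\lambda^k$, and the series converges absolutely for large $k$.

Let $\pi'$ be as in item~(ii). By Lemma~\ref{lem:dirichlet}, the functions $c_\lambda$ and $c'_\lambda$ coincide for every $\lambda$. So do their linear extensions to $\CC[G]$. Choose $\lambda$ with $V(\lambda)\ne0$. If $\pi\not\simeq\pi'$, then the Jacobson density theorem gives $z\in\CC[G]$ that acts as the identity on $V(\lambda)$ and as zero on $V'(\lambda)$. Then $c_\lambda(z)\ne0$ and $c'_\lambda(z)=0$, a contradiction. This proves item~(ii).

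\medskip

{\it Step 3.}
Let $\pi$ be $\alpha$-stable, and let $\xi\in\Hom(D,\CC)$ be a tangent vector. Suppose that, for every $g$, the derivative of~\eqref{eq:holo} at zero along $\xi$ vanishes for all large $k$. We claim that $\xi=0$.

By Lemma~\ref{lem:proper}(i) and the Cauchy estimates, the series
$$
\sum_{x\in\Fix(g)}\big|k\,\xi(x^{-1}\alpha x)+\xi(x^{-1}gx)\big|\exp\ell(x^{-1}\alpha^kgx)
$$
converges for large $k$. The numbers $\ell(x^{-1}\alpha x)$ are bounded above. Using two consecutive values of $k$, we see that, for large $k$, the series still converges when its first factor is replaced by $|\xi(x^{-1}\alpha x)|+|\xi(x^{-1}gx)|$. By~\eqref{eq:bound}, the derivative therefore has the form $\sum_\lambda(a_\lambda+kb_\lambda)\lambda^k$ considered in Lemma~\ref{lem:dirichlet}. The vanishing of $a_\lambda$ reads
\begin{equation}\label{eq:deriv}
\sum_{x\in\Fix(g)}\xi(x^{-1}gx)\Tr\big(P_\lambda\pi(g)|V_x\big)=0\qquad\text{for all }g\text{ and }\lambda.
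\end{equation}

Assume that $\xi\ne0$. Let $\lambda$ be an eigenvalue of $\sigma(\alpha)$. Let $F\subset G/D$ be the finite set of $x$ for which $m_x=\dim(V(\lambda)\cap V_x)$ is positive, and put $F_0=F\cap(N/D)$. The set $F_0$ contains the trivial coset. Choose $d\in D$ such that:
\begin{itemize}
\item $\xi(d)\ne0$;
\item $d\notin D^x$ for all $x\in F\smallsetminus F_0$;
\item the numbers $\ell(x^{-1}dx)$, where $x\in F_0$, are pairwise distinct.
\end{itemize}
These conditions say that $\log d$ avoids finitely many proper subspaces of $\fd$. For the last condition, the subspaces are proper by Lemma~\ref{lem:proper}(ii). Since $\log D$ contains a lattice, such an element exists. Its positive powers satisfy the same conditions. So we may assume that $\sigma(x^{-1}dx)$ is a scalar $\mu_x$ for each $x\in F_0$.

Applying~\eqref{eq:deriv} to $g=d^j$ and dividing by $j$, we obtain
$$
\sum_{x\in F_0}m_x\,\xi(x^{-1}dx)\,\mu_x^j=0,\qquad j\geqslant1.
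$$
The numbers $\mu_x$ are non-zero and pairwise distinct. Hence all coefficients vanish. In particular, $\xi(d)=0$, a contradiction.

\medskip

{\it Step 4.}
Let $B$ be a compact neighborhood of a given compact subset of $\MM_G(\alpha)$. By Steps 1--3, those functions $\Ch(\alpha^kg)$ that are holomorphic near $B$ separate the points of $B$ and the tangent vectors at these points. By compactness, finitely many of them define an immersion near $B$. They separate all pairs of distinct points in some open neighborhood of the diagonal in $B\times B$. The complement of this neighborhood is compact, so finitely many further functions separate the remaining pairs. We get an injective immersion of $B$, which is an embedding on its interior. This completes the proof of Theorem~B.

\subsection{Proof of Theorem C}

Let $\pi$ correspond to $(D,\sigma)$.

\medskip

{\it Step 1.}
Let $\fg=\fg_1\supset\fg_2\supset\dots$ be the lower central series. Choose a basis of $\fg$ that contains a basis of $\fd$ and a basis of each $\fg_j$. Give a basis vector, and the corresponding coordinate, the weight $j$ if it lies in $\fg_j\smallsetminus\fg_{j+1}$. Let $X_1,\dots,X_r$ be the basis vectors outside $\fd$, with weights $w_1,\dots,w_r$. Put $s(t)=\exp(t_1X_1+\dots+t_rX_r)\in\exp\fg$ for $t\in\QQ^r$.

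By the Campbell--Hausdorff formula, a coordinate of weight $j$ of a product in $\exp\fg$ is the sum of the corresponding coordinates of the factors, plus a polynomial of weighted degree at most $j$ in their coordinates of smaller weights. Solving these equations by induction on the weight, we find that every element of $\exp\fg$ is uniquely of the form $s(t)\exp Y$ with $Y\in\fd$. Moreover, $t_i$ is a polynomial function on $\exp\fg$ of weighted degree at most $w_i$.

Thus $t$ identifies $\exp\fg/\exp\fd$ with $\QQ^r$, and it identifies $G/D$ with a subset of a lattice in $\QQ^r$. For fixed $g,h\in\exp\fg$, the polynomial $t_i(g\,s(t)\,h)$ has weighted degree at most $w_i$ in $t$.

\medskip

{\it Step 2.}
Put $\delta=2\cdot c!$. Let $\PP$ be the space of polynomials in $t$ over $\QQ$ of weighted degree at most $\delta$, and put
$$
Q=\sum_{i=1}^r t_i^{\delta/w_i}\in\PP.
$$
The absolute value of every monomial in $\PP$ is at most $1+Q$ on $\RR^r$.

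By Step~1, the group $\exp\fg$ acts on $\PP$ by $(gP)(y)=P(g^{-1}y)$, where $y\in\exp\fg/\exp\fd$. This is an algebraic representation of a unipotent group, so it is unipotent. The matrices of the elements of $G$ have bounded denominators. Hence there is a $G$-invariant lattice $A\subset\PP$ that contains $Q$. Put
$$
\widehat G=A\rtimes G,\qquad\widehat D=A\rtimes D,\qquad\alpha=-Q.
$$
The group $\widehat G$ is finitely generated and nilpotent, $\widehat D$ is isolated in it, and $\alpha$ acts trivially on $\widehat G/\widehat D=G/D$.

The functional $\varepsilon(P)=P(0)$ is $D$-invariant. So the formula $\widehat\sigma(Pd)=e^{\varepsilon(P)}\sigma(d)$ defines an element of $R(\widehat D)$. The representation $\widehat\pi=\ind_{\widehat D}^{\widehat G}(\widehat\sigma)$ restricts to $\pi$ on $G$.

\medskip

{\it Step 3.}
It remains to show that $\widehat\pi$ is $\alpha$-stable. An element $\ell\in\Hom(\widehat D,\RR)$ is a pair consisting of a $D$-invariant functional $\ell_1\colon\PP\to\RR$ and an element $\ell_2\in\Hom(D,\RR)$. We have $\ell_{\widehat\sigma}=(\varepsilon,\ell_\sigma)$. As the action is unipotent, $\ell_1$ is invariant under $\exp\fd$.

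Choose points $y_j$ such that the evaluations at them form a basis of the dual space of $\PP$, and write $\ell_1(P)=\sum_j\gamma_jP(y_j)$. If $x\in G/D$ has coordinates $t$, then
$$
\ell_1(x^{-1}P)=\sum_j\gamma_jP\big(s(t)y_j\big).
$$
By Step~1, this is a polynomial in $t$ of weighted degree at most $\delta$. It depends linearly on $\ell_1$, and it equals $-Q(t)$ for $\ell_1=\varepsilon$ and $P=\alpha$. So for all $\ell_1$ close to $\varepsilon$, we have
$$
\ell(x^{-1}\alpha x)\leqslant\tfrac12\big(1-Q(t)\big).
$$

Extend $\ell_2$ linearly from $\fd$ to $\fg$. For $g\in G$ and $x\in\Fix(g)$, we have $\ell_2(x^{-1}gx)=\ell_2\big(\Ad(s(t))^{-1}\log g\big)$. This is a polynomial in $t$ of weighted degree at most $c$. Consequently, for every $\widehat g\in\widehat G$ there is a constant $M$ such that
$$
\ell(x^{-1}\alpha^k\widehat gx)\leqslant\tfrac k2\big(1-Q(t)\big)+M\big(1+Q(t)\big),\qquad x\in\Fix(\widehat g),\quad k\geqslant0.
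$$
The points $t$ lie in a lattice, and $Q(t)\geqslant\sum_it_i^2-r$. So the series~\eqref{eq:series} converges for $k>2M$. Thus $\ell_{\widehat\sigma}$ is an interior point of $C(\widehat D,\alpha)$, which proves Theorem~C.

\begin{remark}\label{rem:normal}
The group $\widehat G$ and the element $\alpha$ depend only on $D$, so they serve all $\sigma\in R(D)$ at once.

One cannot require $G$ to be normal in $\widehat G$. Indeed, suppose that $\sigma$ is unitary and $G/D$ is infinite. Up to a scalar, $\pi$ has a unique invariant inner product for which the blocks are orthogonal. An element that normalizes $G$ permutes the blocks, since they are canonical. So it acts by a scalar multiple of an isometry, and its eigenvalues cannot tend to zero.
\end{remark}

\subsection{Examples}

\begin{example}\label{ex:theta}
Let $n\geqslant2$ be even, and let $D$ be the group of integer-valued polynomials in $t$ of degree at most $n$. Put $G=D\rtimes\ZZ$, where $x^{-1}Px=P(t+x)$ for $x\in\ZZ$. This group has class $n+1$. An element $\sigma\in R(D)$ is given by the numbers $u_j=\sigma\big(\binom tj\big)\in\CC^*$, where $0\leqslant j\leqslant n$.

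Take $\alpha=\binom tn$. Then $\ell_\sigma(x^{-1}\alpha x)$ is a polynomial in $x$ whose coefficient at $x^n$ is $\log|u_0|/n!$. The other elements of $D$ give polynomials of degree at most $n$, and the elements outside $D$ have no fixed points on $G/D$. So $U(D,\alpha)$ is the set $\{|u_0|<1\}$. The corresponding component of $\MM_G(\alpha)$ is its quotient by the transformation
$$
(u_0,u_1,\dots,u_n)\longmapsto(u_0,\,u_0u_1,\,\dots,\,u_{n-1}u_n),
$$
and we have
$$
\Ch(\alpha^k)=\sum_{x\in\ZZ}\ \prod_{i=0}^nu_{n-i}^{\,k\binom xi},\qquad k\geqslant1.
$$
For $n=2$, the group $G$ is an extended Heisenberg group of the kind considered by Parshin. The component is then a $\CC^*$-bundle over the Tate curve, and the characters are the classical theta functions. For $n\geqslant4$, Theorem~B gives the corresponding separation statement for theta series of degree $n$.
\end{example}

\begin{example}\label{ex:dioph}
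Let $F\in\ZZ[t_1,\dots,t_r]$ have degree $e$. Let $\Gamma$ be the group of transformations
$$
(t,y)\longmapsto\big(t+v,\,y+P(t)\big)
$$
of $\ZZ^r\times\ZZ$, where $v\in\ZZ^r$ and $P$ is an integral polynomial of degree at most $e$. Give each $t_i$ the weight one and $y$ the weight $e+1$. Let $A$ be the group of integral polynomials in $(t,y)$ of weighted degree at most $2e+2$. The group $G=A\rtimes\Gamma$ is finitely generated and nilpotent.

Let $\pi$ be the representation of $G$ on finitely supported functions on $\ZZ^r\times\ZZ$ in which $\Gamma$ permutes the points and $P\in A$ acts as multiplication by $2^P$. It is irreducible, because $A$ separates the points and $\Gamma$ is transitive. The stabilizer of a point is isolated, so the blocks are the lines attached to the points.

Let $g$ be the product of the polynomial $-y^2\in A$ and the transformation $(t,y)\mapsto(t,y+F(t))$. Then
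$$
\Ch_\pi(g)=\#\{t\in\ZZ^r:\ F(t)=0\}\cdot\sum_{y\in\ZZ}2^{-y^2}.
$$
After adding a variable on which $F$ does not depend, the character converges at $g$ if and only if $F$ has no integral zeros. By Matiyasevich's theorem~\cite{Mat}, no algorithm decides this from $F$.
\end{example}

\end{document}
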